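\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vp}{\dot\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Mt}{\widetilde M}
\title{A Short Proof of the Rigidity of K\"ahler--Finsler Metrics\\
with Constant Radial Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a one-page proof of a theorem of Li, Li and Qiu:
a smooth strongly pseudoconvex K\"ahler--Finsler metric $F$ with
\[
\Omega(\chi,\bar\chi)\chi=cF^2\chi,\qquad c\in\R\setminus\{0\},
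\]
comes from a Hermitian K\"ahler metric of holomorphic sectional curvature
$2c$. The proof uses Euler's identities, the product rule, and the fact that
a complex matrix with $BB^*B=0$ is zero. It requires no normal coordinates,
curvature symmetries or holonomy theory. As an application, we show by an
elementary argument that the curvature hypothesis can be weakened to
constant holomorphic sectional curvature $2c$.
\end{abstract}

\section{Introduction}
A complete simply connected K\"ahler manifold whose holomorphic sectional
curvature is constant is a complex space form (\cite{KN}). The corresponding
problem for K\"ahler--Finsler metrics was studied by Abate and Patrizio
\cite{AP97}, who imposed a symmetry on the curvature. Their hypotheses amount
to the single identity \eqref{eq:radial} below, and their work settles the
case $c>0$. Li, Li and Qiu \cite{LLQ} recently treated both signs of $c$.
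The purpose of this paper is to give a simpler proof of their main theorem.

Throughout, $G=F^2$, while $\Omega$ and $\chi$ denote the curvature and the
horizontal radial field of the Chern--Finsler connection.

\begin{theorem}[{\cite[Theorem~1.1]{LLQ}}]\label{thm:main}
Let $M$ be a complex manifold and let $c\ne0$ be a real number. Suppose that
a smooth strongly pseudoconvex K\"ahler--Finsler metric $F$ on $M$ satisfies
\begin{equation}\label{eq:radial}
\Omega(\chi,\bar\chi)\chi=cG\chi
\end{equation}
at every nonzero tangent vector. Then $F$ is the norm of a Hermitian K\"ahler
metric with holomorphic sectional curvature $2c$.
\end{theorem}

Let $S^i$ be the spray of $F$, and consider the matrices
\[
g=\Bigl(\frac{\partial^2G}{\partial v^i\partial\bar v^j}\Bigr),\qquad
A=\Bigl(\frac{\partial^2G}{\partial v^i\partial v^j}\Bigr),\qquad
B=\Bigl(\frac{\partial S^i}{\partial\bar v^j}\Bigr).
\]
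One has to show that $A=0$. Our starting point is the same as in \cite{LLQ},
namely the identities
\[
AB=0,\qquad \bar\chi A=g\overline B,
\]
which are (3.4) and (3.15) there. The first is also in Ge \cite{Ge1}, who
relates it to a condition of Chen and Shen \cite{CS}. Li, Li and Qiu
differentiate $AB=0$ along $\bar\chi$. This produces the term $A\,\bar\chi B$,
and most of their proof is spent on computing $\bar\chi B$, by means of the
strong K\"ahler property \cite{CS}, normal coordinates and a chain of
curvature identities.

We differentiate $B^TAB=0$ instead. Both terms containing $\bar\chi B$ then
drop out, and what remains forces $B=0$. Once $B=0$, equation
\eqref{eq:radial} says that $G$ is linear in $\bar v$, and the theorem
follows.

The conclusion $B=0$ is not new. It is equivalent to the recent theorem of Ge
and Zhou \cite{GZ} that every K\"ahler--Finsler metric is complex Berwald; in
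dimension two this follows from Aldea--Munteanu \cite{AM}, as noted in
\cite{Ge2}. We do not use these results. Our proof that $B=0$ was found
independently, but we have had access only to the introduction of \cite{GZ},
so we cannot compare it with theirs and claim no priority for this step.

Rigidity theorems for complex Berwald metrics go back to Aikou \cite{Ai95}.
Xia and Zhong \cite{XZ} proved that a strongly convex K\"ahler--Berwald metric
of nonzero constant holomorphic sectional curvature is Hermitian. Ge and Zhou
\cite{GZ} derive a de Rham decomposition from the Berger--Simons holonomy
theorem, and they classify the complete simply connected K\"ahler--Berwald
manifolds of constant holomorphic sectional curvature without assuming
convexity. Theorem~\ref{thm:main} leads to an elementary proof of the nonflat
part of their classification, in the following local form.

\begin{theorem}\label{thm:hsc}
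Let $F$ be a smooth strongly pseudoconvex K\"ahler--Finsler metric on $M$ with
constant holomorphic sectional curvature $K_F=2c\ne0$. Then \eqref{eq:radial}
holds, and hence $F$ is the norm of a Hermitian K\"ahler metric. In
particular, if $M$ is connected and simply connected and $F$ is complete, then
$(M,F)$ is holomorphically isometric to the ball $(c<0)$ or to projective
space $(c>0)$, with its standard metric of holomorphic sectional curvature
$2c$.
\end{theorem}

The sections are arranged as follows. In Section~2, we fix the notation and
rewrite the hypotheses in terms of $\chi$. In Section~3, we prove
Theorem~\ref{thm:main}. In Section~4, on which nothing earlier depends, we
deduce Theorem~\ref{thm:hsc}.

\section{Preliminaries and notation}
\subsection{The Chern--Finsler connection}
We follow the conventions of \cite{AP,LLQ}. Let $n=\dim_\C M$, and let $(z,v)$
be the coordinates on $\Mt=T^{1,0}M\setminus\{0\}$ that come from a
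holomorphic chart of $M$. Repeated indices are summed. Put
$\partial_j=\partial/\partial z^j$ and $\vp_j=\partial/\partial v^j$, with
barred indices for the conjugate operators. Subscripts on $G$ denote
derivatives in the fiber before a semicolon and in the base after it; for
example, $G_{\bar\ell;k}=\partial_k\vp_{\bar\ell}G$.

To say that $F$ is a smooth strongly pseudoconvex metric means that $G=F^2$ is
smooth and positive on $\Mt$, that $G(z,\lambda v)=|\lambda|^2G(z,v)$ for
$\lambda\in\C$, and that the Hermitian matrix $g_{i\bar j}=G_{i\bar j}$ is
positive definite. Its inverse is written $g^{\bar ji}$. Homogeneity yields
Euler's identities
\begin{equation}\label{eq:euler}
v^iG_i=G,\qquad v^ig_{i\bar j}=G_{\bar j},\qquad
v^iG_{ij}=0,\qquad v^i\vp_rg_{i\bar j}=0,
\end{equation}
together with their conjugates.

The Chern--Finsler connection is given by
\[
N^i_j=g^{\bar ai}G_{\bar a;j},\qquad
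\delta_j=\partial_j-N^r_j\vp_r,\qquad
\Gamma^i_{jk}=g^{\bar ai}\delta_jg_{k\bar a},\qquad
C^i_{kr}=g^{\bar ai}\vp_rg_{k\bar a}.
\]
The spray is $S^i=N^i_jv^j$, and the horizontal radial field is
\begin{equation}\label{eq:chi}
\chi=v^j\delta_j=v^j\partial_j-S^r\vp_r.
\end{equation}
Note that $\chi\bar v^j=0$ and $\bar\chi v^j=0$.

\subsection{The K\"ahler condition and the radial curvature}
\begin{definition}[\cite{AP}]
The metric $F$ is \emph{K\"ahler--Finsler} if
$v^j(\Gamma^i_{jk}-\Gamma^i_{kj})=0$. Its \emph{radial curvature} is
$\Omega(\chi,\bar\chi)\chi=R^i\delta_i$, where
\begin{equation}\label{eq:Rdef}
R^i=-\bigl(\bar\chi\Gamma^i_{jk}+C^i_{ks}\,\bar\chi N^s_j\bigr)v^jv^k,
\end{equation}
and its \emph{holomorphic sectional curvature} is $K_F=2G_iR^i/G^2$.
\end{definition}

Thus \eqref{eq:radial} reads $R^i=cGv^i$. If $F$ is the norm of a Hermitian
metric, then $K_F$ is the usual holomorphic sectional curvature of that metric.

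\begin{lemma}\label{lem:dictionary}
Every smooth strongly pseudoconvex metric satisfies
\begin{equation}\label{eq:basic}
\chi G_{\bar k}=0,\qquad R^i=-\bar\chi S^i.
\end{equation}
A K\"ahler--Finsler metric also satisfies
\begin{equation}\label{eq:kahler}
\chi g_{k\bar\ell}=G_{\bar\ell;k},\qquad \chi G_k=G_{;k}.
\end{equation}
\end{lemma}
\begin{proof}
The equation $\chi G_{\bar k}=v^jG_{\bar k;j}-S^rg_{r\bar k}=0$ is the
definition of $S$. By \eqref{eq:euler}, we have $C^i_{ks}v^k=0$ and
$v^k\delta_jg_{k\bar a}=G_{\bar a;j}$, that is, $\Gamma^i_{jk}v^k=N^i_j$.
Hence \eqref{eq:Rdef} reduces to $R^i=-\bar\chi S^i$, and the K\"ahler--Finsler
condition becomes $g^{\bar ai}\chi g_{k\bar a}=N^i_k$. This is the first
equation in \eqref{eq:kahler}. Contracting it with $\bar v^\ell$ gives the
second.
\end{proof}

\section{Local rigidity}
In this section, $F$ is a smooth strongly pseudoconvex K\"ahler--Finsler
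metric, and we work in a chart. Set
\[
A_{ij}=G_{ij},\qquad B^i_{\bar\ell}=\vp_{\bar\ell}S^i.
\]
We regard $g$, $A$ and $B$ as matrices, with $i$ as the row index. The matrix
$A$ is symmetric.

\subsection{The spray is holomorphic in the fiber}
\begin{lemma}\label{lem:AB}
We have $AB=0$ and $\bar\chi A=g\overline B$.
\end{lemma}
\begin{proof}
By \eqref{eq:chi}, every smooth function $f$ satisfies
\[
\vp_{\bar\ell}(\chi f)=\chi(\vp_{\bar\ell}f)-B^r_{\bar\ell}\,\vp_rf.
\]
Apply this to the equations $\chi G_k=G_{;k}$ and $\chi G_{\bar k}=0$. We obtain
\[
G_{\bar\ell;k}=\chi g_{k\bar\ell}-A_{kr}B^r_{\bar\ell},\qquad
0=\chi G_{\bar k\bar\ell}-g_{r\bar k}B^r_{\bar\ell}.
\]
In view of \eqref{eq:kahler}, the first equation is $AB=0$. The conjugate of
the second is $\bar\chi A=g\overline B$.
\end{proof}

\begin{lemma}\label{lem:B}
We have $B=0$.
\end{lemma}
\begin{proof}
Since $AB=0$ and $B^TA=(AB)^T=0$, the product rule gives
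\[
0=\bar\chi(B^TAB)=B^T(\bar\chi A)B=B^Tg\overline BB.
\]
Fix a point of $\Mt$. Under linear changes of coordinates $B$ transforms as a
tensor, so we may assume that $g=I$ at this point. There
$\overline B=\bar\chi A$ is symmetric, and the last equation becomes
$BB^*B=0$. The Hermitian matrix $BB^*$ therefore has square zero. Hence
$BB^*=0$, and so $B=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
By Lemma~\ref{lem:B}, $\vp_{\bar\ell}S^i=0$ throughout the chart. Thus
\eqref{eq:basic} becomes
\begin{equation}\label{eq:linear}
R^i=-\bar v^j\partial_{\bar j}S^i,
\end{equation}
and the coefficients $\partial_{\bar j}S^i$ are annihilated by every
$\vp_{\bar\ell}$. Differentiating $R^i=cGv^i$ twice in $\bar v$, we get
\[
0=c\,G_{\bar k\bar\ell}\,v^i.
\]
Since $c\ne0$ and $v\ne0$, it follows that $A=0$.

Consequently $\vp_kg_{i\bar j}=\vp_{\bar j}A_{ik}=0$ and
$\vp_{\bar k}g_{i\bar j}=\vp_i\overline{A_{jk}}=0$. The fibers of $\Mt$ are
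connected, so $g_{i\bar j}=h_{i\bar j}(z)$ is a smooth Hermitian metric on $M$,
and $G=h_{i\bar j}v^i\bar v^j$ by \eqref{eq:euler}. The first equation in
\eqref{eq:kahler} now says that
$v^j\partial_jh_{k\bar\ell}=v^j\partial_kh_{j\bar\ell}$ for all $v$, so $h$ is
K\"ahler. Its holomorphic sectional curvature is $2G_iR^i/G^2=2c$.
\end{proof}

\begin{remark}
The argument is local on $\Mt$. It applies unchanged when $F$ is defined only
on an open $\C^*$-invariant subset of $\Mt$ with nonempty connected fibers.
The K\"ahler and curvature identities for $h$ are polynomial in $v,\bar v$, so
they extend from this subset to all directions. This recovers
\cite[Theorem~3.1]{LLQ}, the version used there for strongly pseudoconvex
domains.
\end{remark}

\section{Proof of Theorem~\ref{thm:hsc}}
We now assume only that $F$ is K\"ahler--Finsler with $G_iR^i=cG^2$, and we put
$Z^i=R^i-cGv^i$. Formula \eqref{eq:linear} still holds, since it depends only
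on Lemma~\ref{lem:B}.

\begin{lemma}\label{lem:Z}
The vector $Z$ vanishes wherever the real Hessian of $G$ in the fiber variables
is positive definite.
\end{lemma}
\begin{proof}
Differentiating $G_iR^i=cG^2$ in $\bar v^k$ and using \eqref{eq:linear}, we get
\begin{equation}\label{eq:first}
g_{i\bar k}R^i-G_i\partial_{\bar k}S^i=2cGG_{\bar k}.
\end{equation}
Contracting $\chi G_{\bar k}=0$ with $\bar v^k$ gives $\chi G=0$. Applying
$\partial_{\bar k}$ to this yields $G_i\partial_{\bar k}S^i=\chi G_{;\bar k}$.
Here $G_{;\bar k}=\bar\chi G_{\bar k}$ by \eqref{eq:kahler}. Moreover,
\eqref{eq:chi} and \eqref{eq:basic} give
$[\chi,\bar\chi]=-R^i\vp_i+\overline{R^i}\,\vp_{\bar i}$. Since
$\chi G_{\bar k}=0$, we find
\[
G_i\partial_{\bar k}S^i=[\chi,\bar\chi]G_{\bar k}
=-g_{i\bar k}R^i+\overline{A_{ik}R^i}.
\]
Substituting this in \eqref{eq:first} and using \eqref{eq:euler}, we obtain
$2g_{i\bar k}Z^i=\overline{A_{ik}Z^i}$. Hence, for real $t$,
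\[
\frac{d^2}{dt^2}\Big|_{t=0}G\bigl(z,v+t\sqrt{-1}\,Z\bigr)
=2g_{i\bar k}Z^i\overline{Z^k}-2\operatorname{Re}\bigl(A_{ik}Z^iZ^k\bigr)
=-2g_{i\bar k}Z^i\overline{Z^k},
\]
where $Z=Z(z,v)$. This is negative unless $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hsc}]
By Lemma~\ref{lem:B}, $S^i$ is holomorphic in $v\ne0$. It is also homogeneous
of degree two, so it is a quadratic polynomial in $v$ (by Hartogs' theorem if
$n\ge2$). By \eqref{eq:linear}, $R^i$ is a polynomial in $v,\bar v$.

Fix $z$. Let $m>0$ be the minimum of $G(z,\cdot)$ on the Euclidean unit sphere,
attained at $v_0$. The function $G(z,v)-m|v|^2$ is nonnegative and vanishes at
$v_0$. Therefore the real Hessian of $G(z,\cdot)$ is positive definite at
$v_0$, and hence on a neighborhood of $v_0$. By Lemma~\ref{lem:Z},
$R^i=cGv^i$ on this neighborhood.

The polynomials $R^iv^j-R^jv^i$ thus vanish on an open set, and so identically.
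This means that $R^i=\lambda(v)v^i$ for all $v\ne0$. Contracting with $G_i$
gives $\lambda=cG$. Thus \eqref{eq:radial} holds, and Theorem~\ref{thm:main}
applies.

The last assertion follows from the classical theorem that a complete simply
connected K\"ahler manifold of constant holomorphic sectional curvature is
holomorphically isometric to the complex space form of the same dimension and
curvature \cite[Chapter~IX, \S7]{KN}.
\end{proof}

\end{document}
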